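\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Trace Formulas for the Damped String]{Trace Formulas for the Damped
String\\ by Finite-Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gesztesy--Holden trace formulas for a damped
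string with bounded measurable coefficients and damping of arbitrary sign.
All of the formulas are read off from one determinant identity for matrices,
followed by one passage to the limit. The proof needs no completeness theorem
for root vectors, no eigenvalue asymptotics, and neither the trace theorem of
Livsic nor that of Lidskii.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

The subject of this note is the spectrum of the damped string
\begin{equation}
\rho(x)^2 u_{tt}(x,t) + \alpha(x) u_t(x,t) = u_{xx}(x,t), \quad
(x,t) \in (0,1) \times [0,\infty), \label{1.1}
\end{equation}
where $\rho>0$, $\alpha$ is real-valued, and $\rho$, $1/\rho$, $\alpha$ are
essentially bounded. Put $a = \alpha/\rho^2$, and let $T = (i/\rho)\, d/dx$
act in $L^2([0,1]; \rho^2 dx)$ with one of the boundary conditions listed in
Section \ref{s3}. The frequencies $\lambda$ of the solutions
$e^{-i\lambda t} u(x)$ of \eqref{1.1} are then the nonzero eigenvalues
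$\lambda_j$ of the Dirac-type operator
\begin{equation}
D + B = \begin{pmatrix} 0 & T^* \\ T & 0 \end{pmatrix}
+ \begin{pmatrix} -ia & 0 \\ 0 & 0 \end{pmatrix}. \label{1.2}
\end{equation}
For the relation of $D+B$ to the semigroup generator of \eqref{1.1}, see
\cite{GGHT12}.

In answer to a question of Cox, Gesztesy and Holden
\cite[Theorems 5.4 and 5.11]{GH11} showed that for small real $\zeta \neq 0$,
\begin{align}
\tr\big(\Im\big[(D+B-\zeta)^{-1}\big]\big)
&= \Im \tr\big[(2\zeta + ia)(T^*T - \zeta^2 - i \zeta a)^{-1}\big] \notag \\
&= \sum_{n=0}^\infty t_{2n} \zeta^{2n}, \label{1.3}
\end{align}
and that the coefficients in \eqref{1.3} satisfy the trace formulas
\begin{equation}
\sum_{j} \frac{\Im\big(\lambda_j^{m+1}\big)}{|\lambda_j|^{2(m+1)}}
= \begin{cases} - t_{2n}, & m = 2n, \\ 0, & m = 2n+1, \end{cases}
\quad n \in \bbN_0. \label{1.4}
\end{equation}
The obstacle in \eqref{1.4} is that the resolvent of $D+B$ is Hilbert--Schmidt
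but not trace class. The proof in \cite{GH11} obtains completeness of the root
vectors from a theorem of Keldysh type and shifts the spectral parameter until
the resolvent is dissipative. It then applies Livsic's trace theorem and
shifts back, with convergence supplied by the asymptotics of the $\lambda_j$.
Later, Bao, Xu, and Zhai \cite[Lemma 2.6]{BXZ21} computed the sums
$\sum_j \lambda_j^{-m-1}$, $m \geq 1$, for $\rho = 1$ from the trace class
derivative of the resolvent. That argument rests on Lidskii's theorem and
does not reach $m=0$, for which they refer to \cite{GH11}. Regularized trace
formulas of another kind appear in \cite{BF09}, and related inverse problems
in \cite{BXZ21}, \cite{CE11}.

Our proof treats all $m \geq 0$ at once. We write the inverse of $D+B$ in
terms of a single integration operator $V$ and replace $V$ by an operator of
finite rank. Then \eqref{1.3} and \eqref{1.4} become the logarithmic derivative
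of a matrix determinant. The replacement preserves the inequality
$|\Im (\mu)| \leq \|a\| \, |\mu|^2$ for the eigenvalues $\mu$ of the inverse,
and this inequality allows us to pass to the limit. The only spectral theory
required is the triangularization of matrices and the continuity of isolated
eigenvalues. No result of \cite{GH11} is used.

The tools are classical. Finite-rank approximation is the route to traces and
determinants taken in \cite[Sects.\ XI.6, XI.9]{DS63}, and we claim no novelty
for Lemma \ref{l2.1}, which belongs to that circle of ideas. Estimating
eigenvalues by splitting the diagonal entries in a Schur basis is also the
method of \cite{Ha11}, and block formulas for the resolvent of the damped
string can be found in \cite{BXZ21}, \cite{CZ94}, \cite{GH11}. The
contribution of this note is the observation that these tools suffice for
\eqref{1.4}.

Section \ref{s2} contains the limit lemma, Section \ref{s3} inverts $D+B$, and
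Section \ref{s4} proves \eqref{1.3} and \eqref{1.4}.

Our notation is as follows. Hilbert spaces are complex and separable, and
scalar products are linear in the second entry. The trace class and the
Hilbert--Schmidt class are $\cB_1$ and $\cB_2$, with norms $\|\cdot\|_1$ and
$\|\cdot\|_2$, and $\Im (X) = (X - X^*)/(2i)$. For compact $X$, the numbers
$\mu_j(X)$ are the nonzero eigenvalues of $X$, repeated according to algebraic
multiplicity. We use freely that $\|XY\|_1 \leq \|X\|_2 \|Y\|_2$, and that for
every orthonormal system $\{e_j\}$,
\begin{equation}
\sum_j |(e_j, X e_j)|^p \leq \|X\|_p^p, \quad p = 1,2. \label{1.5}
\end{equation}

\section{Abstract Eigenvalue Sums} \label{s2}

We begin with the two standard facts on which the proof depends.

\smallskip
\noindent
{\it Triangularization.} Let $F$ have finite rank. Applying Schur's matrix
theorem on the span of the root vectors for the nonzero eigenvalues of $F$
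gives an orthonormal system $\{e_j\}$ with
\begin{equation}
\mu_j(F) = (e_j, F e_j), \, \text{ and hence } \,
\sum_j |\mu_j(F)|^2 \leq \|F\|_2^2. \label{2.1}
\end{equation}

\noindent
{\it Continuity} (\cite[Sect.\ IV.3]{Ka80}). Let $G_N \to G$ in norm, all
operators being compact, and suppose $r>0$ is not the modulus of an eigenvalue
of $G$. Then for every continuous $\varphi \colon \bbC \to \bbC$,
\begin{equation}
\lim_{N \to \infty} \sum_{|\mu_j(G_N)| > r} \varphi(\mu_j(G_N))
= \sum_{|\mu_j(G)| > r} \varphi(\mu_j(G)). \label{2.2}
\end{equation}
Indeed, remove from $\{|z| \geq r\}$ small open disks around the finitely many
eigenvalues of $G$ in this set. For large $N$ the resolvents of $G_N$ exist on
what remains and converge uniformly there. Thus the Riesz projections for the
disks converge in norm, and eventually have the same ranks as their limits.

\begin{lemma} \label{l2.1}
Let $G \in \cB_2$, and let $G_N$, $N \in \bbN$, be finite-rank operators with
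$\|G_N - G\|_2 \to 0$. Suppose that $\varphi \colon \bbC \to \bbC$ is
continuous and that, for some constant $C$,
\begin{equation}
|\varphi(\mu_j(G_N))| \leq C |\mu_j(G_N)|^2 \, \text{ for all $j$ and $N$.}
\label{2.3}
\end{equation}
Then
\begin{equation}
\sum_j \varphi(\mu_j(G)) = \lim_{N \to \infty} \sum_j \varphi(\mu_j(G_N)),
\label{2.4}
\end{equation}
and the series on the left converges absolutely.
\end{lemma}
\begin{proof}
Let $r$ be as in \eqref{2.2}. By \eqref{2.1}, \eqref{2.3}, and \eqref{2.2} for
$|\varphi|$, one has
$\sum_{|\mu_j(G)|>r} |\varphi(\mu_j(G))| \leq C \|G\|_2^2$. Letting
$r \downarrow 0$ gives the absolute convergence.

To control the small eigenvalues $\mu_j = \mu_j(G_N)$, fix $k \in \bbN$, take
$\{e_j\}$ as in \eqref{2.1} for $F = G_N$, and write
$\mu_j = (e_j, G_k e_j) + (e_j, (G_N - G_k) e_j)$. Then \eqref{1.5},
\eqref{2.1}, and the Cauchy--Schwarz inequality give
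\begin{align}
\sum_{|\mu_j| \leq r} |\mu_j|^2
&\leq r \sum_j |(e_j, G_k e_j)| + \sum_j |\mu_j| \, |(e_j, (G_N - G_k) e_j)|
\notag \\
&\leq r \|G_k\|_1 + \|G_N\|_2 \|G_N - G_k\|_2. \label{2.5}
\end{align}
Together with \eqref{2.2} and \eqref{2.3} this yields
\begin{equation*}
\limsup_{N \to \infty} \bigg| \sum_j \varphi(\mu_j(G_N))
- \sum_{|\mu_j(G)| > r} \varphi(\mu_j(G)) \bigg|
\leq C \big(r \|G_k\|_1 + \|G\|_2 \|G - G_k\|_2\big).
\end{equation*}
Now let $r \downarrow 0$, and afterwards $k \to \infty$.
\end{proof}

\section{The Dirac-Type Operator and Its Inverse} \label{s3}

From here on we work under the following assumptions.

\begin{hypothesis} \label{h3.1}
$(i)$ Let $\rho, 1/\rho, \alpha \in L^\infty([0,1]; dx)$, with $\rho > 0$ and
$\alpha$ real-valued. Set $\cH = L^2([0,1]; \rho^2 dx)$, and let $a$ denote
multiplication by $\alpha/\rho^2$ in $\cH$. \\
$(ii)$ Let $Tu = (i/\rho) u'$, defined for those absolutely continuous $u$ on
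$[0,1]$ with $u' \in \cH$ that satisfy the condition in one fixed row of the
following table, where $\omega \in \bbC \backslash \{0,1\}$:
\begin{equation}
\begin{array}{c|c|c}
T & \text{boundary condition} & c(x) \\ \hline
T_{\min} & u(0) = u(1) = 0 & x \\
T_0 & u(0) = 0 & 0 \\
T_1 & u(1) = 0 & 1 \\
T_\omega & u(1) = \omega u(0) & 1/(1-\omega)
\end{array} \label{3.1}
\end{equation}
\end{hypothesis}

The operator $T$ is densely defined and closed. We define $D+B$ by
\eqref{1.2} on $\dom(T) \oplus \dom(T^*)$ in $\cH \oplus \cH$; the sign of $B$
is that of \cite[Sect.\ 5]{GH11}. With $c$ taken from the last column of
\eqref{3.1}, put
\begin{equation}
(Vg)(x) = -i \int_0^1 ds \, \big[\chi_{[0,x]}(s) - c(x)\big] \rho(s) g(s),
\quad g \in \cH. \label{3.2}
\end{equation}
Its kernel is bounded, so $V \in \cB_2$. Finally, let
\begin{equation}
K = V V^* \in \cB_1, \quad
G = \begin{pmatrix} 0 & V \\ V^* & i V^* a V \end{pmatrix} \in \cB_2.
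\label{3.3}
\end{equation}

\begin{lemma} \label{l3.2}
Assume Hypothesis \ref{h3.1}. Then $K = (T^*T)^{-1}$. Moreover, $G$ is the
inverse of $D+B$, except that for $T = T_{\min}$ one must first split off the
reducing subspace spanned by $(0, 1/\rho)$, on which both operators vanish. In
all cases the nonzero eigenvalues of $D+B$, counted with algebraic
multiplicity, are the numbers $\lambda_j = 1/\mu_j(G)$.
\end{lemma}
\begin{proof}
Let $P = I$, unless $T = T_{\min}$, in which case $P$ is the orthogonal
projection onto the complement of the unit vector $1/\rho \in \cH$. The
function $c$ is chosen so that $Vg \in \dom(T)$ for $g \in \cH$, and so that
\begin{equation*}
(VTu)(x) = u(x) - u(0) - c(x)[u(1) - u(0)] = u(x), \quad u \in \dom(T).
\end{equation*}
Differentiating \eqref{3.2} gives $TV = P$. These two identities and their
adjoints read
\begin{equation}
VT \subseteq I, \quad TV = P, \quad T^* V^* = I, \quad V^* T^* \subseteq P.
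\label{3.4}
\end{equation}
In particular, $VP = V$ and $PT = T$. Hence $T^*TK = T^*PV^* = I$ and
$K T^*T \subseteq I$. Multiplying out the block matrices, one also obtains from
\eqref{3.4} that
\begin{equation*}
(D+B) G = I \oplus P, \quad G (D+B) \subseteq I \oplus P.
\end{equation*}
Since $VP = V$ and $PT = T$, both $G$ and $D+B$ vanish on $\ker(I \oplus P)$
and take their values in $\ran(I \oplus P)$. So they are mutually inverse on
the latter space, and the assertions follow.
\end{proof}

\section{The Trace Formulas} \label{s4}

By Lemma \ref{l3.2}, for small $z \in \bbC$ one has
$(T^*T - z^2 - iza)^{-1} = K [I - (z^2 + iza)K]^{-1}$. The function whose
imaginary part occurs in \eqref{1.3} is therefore
\begin{equation}
f(z) = \tr\big((2z + ia) K [I - (z^2 + iza) K]^{-1}\big)
= \sum_{m=0}^\infty f_m z^m, \label{4.1}
\end{equation}
which is analytic near $z=0$. We set $t_{2n} = \Im (f_{2n})$, $n \in \bbN_0$.

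\begin{theorem}[{cf.\ \cite[Theorems 5.4 and 5.11]{GH11}}] \label{t4.1}
Assume Hypothesis \ref{h3.1}, and let $\lambda_j$ be the nonzero eigenvalues
of $D+B$, counted with algebraic multiplicity. \\
$(i)$ For small real $\zeta \neq 0$, the operator $\Im[(D+B-\zeta)^{-1}]$ is
trace class and \eqref{1.3} holds. \\
$(ii)$ The trace formulas \eqref{1.4} hold, and each series converges
absolutely. \\
$(iii)$ The first coefficients are $t_2 = 3 \tr(aK^2) - \tr((aK)^3)$ and
\begin{align}
t_0 &= \tr(aK) = \int_0^1 dx \, w(x) \alpha(x), \notag \\
w(x) &= \begin{cases} x(1-x), & T = T_{\min}, \\
x, & T = T_0, \\
1-x, & T = T_1, \\
[1 + (|\omega|^2 - 1)x]/|1-\omega|^2, & T = T_\omega. \end{cases} \label{4.2}
\end{align}
\end{theorem}
\begin{proof}
Choose finite-rank operators $V_N$ with $\|V_N - V\|_2 \to 0$. Define $K_N$,
$G_N$, $f^{(N)}$, and $f^{(N)}_m$ by \eqref{3.3} and \eqref{4.1} with $V_N$ in
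place of $V$. Then $G_N \to G$ in $\cB_2$ and $K_N \to K$ in $\cB_1$. By the
Neumann series, $f^{(N)} \to f$ uniformly on a disk about $0$, and so
$f^{(N)}_m \to f_m$ for each $m$.

\smallskip
\noindent
{\it Step 1: The matrix identity.} All determinants below are those of the
identity plus a finite-rank operator, that is, ordinary matrix determinants.
Taking a Schur complement, and then using $\det(I - XY) = \det(I - YX)$, one
finds
\begin{align}
\prod_j (1 - z \mu_j(G_N))
&= \det \begin{pmatrix} I & -z V_N \\ -z V_N^* & I - iz V_N^* a V_N
\end{pmatrix} \notag \\
&= \det\big(I - V_N^* (z^2 + iza) V_N\big)
= \det\big(I - (z^2 + iza) K_N\big). \label{4.3}
\end{align}
The negative logarithmic derivative of \eqref{4.3} near $z=0$ is
\begin{equation}
\sum_j \frac{\mu_j(G_N)}{1 - z \mu_j(G_N)} = f^{(N)}(z),
\, \text{ and hence } \, \sum_j \mu_j(G_N)^{m+1} = f^{(N)}_m. \label{4.4}
\end{equation}
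For $z \in i\bbR$ the operator $V_N^* (z^2 + iza) V_N$ is self-adjoint, so
\eqref{4.3} is real. The numbers $i \mu_j(G_N)$ are thus the roots of a real
polynomial, and $i^{m+1} f^{(N)}_m$ is real. Letting $N \to \infty$, we obtain
\begin{equation}
\Im (f_m) = 0 \, \text{ for odd $m$.} \label{4.5}
\end{equation}

\noindent
{\it Step 2: The limit.} Let $(u,v)$ be a normalized eigenvector of $G_N$ with
eigenvalue $\mu$. The first row of the eigenvalue equation is $V_N v = \mu u$,
and $\Im (G_N) = 0 \oplus V_N^* a V_N$. Therefore
\begin{equation}
|\Im (\mu)| = |(V_N v, a V_N v)| = |\mu|^2 |(u, au)| \leq \|a\| \, |\mu|^2.
\label{4.6}
\end{equation}
Since $|\Im (\mu^{m+1})| \leq (m+1) |\mu|^m |\Im (\mu)|$ and
$|\mu| \leq \sup_N \|G_N\| < \infty$, Lemma \ref{l2.1} applies to
$\varphi(\mu) = \Im (\mu^{m+1})$ for every $m \geq 0$. With Lemma \ref{l3.2}
and \eqref{4.4} it gives
\begin{equation*}
- \sum_j \frac{\Im\big(\lambda_j^{m+1}\big)}{|\lambda_j|^{2(m+1)}}
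= \sum_j \Im\big(\mu_j(G)^{m+1}\big)
= \lim_{N \to \infty} \Im\big(f^{(N)}_m\big) = \Im (f_m),
\end{equation*}
with absolute convergence. In view of \eqref{4.5}, this proves $(ii)$.

\smallskip
\noindent
{\it Step 3: The coefficients.} For small real $\zeta \neq 0$, Lemma
\ref{l3.2} shows that
\begin{equation*}
\Im\big[(D+B-\zeta)^{-1}\big] = \Im\big[G (I - \zeta G)^{-1}\big]
= (I - \zeta G)^{-1} \Im (G) (I - \zeta G^*)^{-1}.
\end{equation*}
(On $\ker(D+B)$ the resolvent is the real number $-1/\zeta$.) As
$\Im (G_N) \to \Im (G)$ in $\cB_1$, this operator is the $\cB_1$-limit of
$\Im[G_N (I - \zeta G_N)^{-1}]$, whose trace is $\Im (f^{(N)}(\zeta))$ by
\eqref{4.4}. Together with \eqref{4.5} this proves $(i)$.

Expanding \eqref{4.1} gives $f_0 = i \tr(aK)$ and
$f_2 = 3i \tr(aK^2) - i \tr((aK)^3)$, where the traces are real. Finally,
$\tr(aK) = \tr(V^* a V)$ is the Hilbert--Schmidt scalar product of $V$ and
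$aV$. By \eqref{3.2} it equals $\int_0^1 dx \, w(x) \alpha(x)$ with
\begin{equation*}
w(x) = \int_0^1 ds \, |\chi_{[0,x]}(s) - c(x)|^2
= x |1 - c(x)|^2 + (1-x) |c(x)|^2.
\end{equation*}
Inserting \eqref{3.1} proves $(iii)$.
\end{proof}

We close by comparing Theorem \ref{t4.1} with the earlier statements.

\begin{remark} \label{r4.2}
$(i)$ In \cite[Theorem 5.11]{GH11} it is assumed that $D+B$ is boundedly
invertible. By Lemma \ref{l3.2} this always holds for $T_0$, $T_1$, and
$T_\omega$, and never for $T_{\min}$. Summing over the nonzero eigenvalues, as
we have done, removes the assumption and includes the Dirichlet string. \\
$(ii)$ For $T = T_\omega$, the arXiv version of \cite{GH11} has
$1 - |\omega|^2$ where \eqref{4.2} has $|\omega|^2 - 1$. This is a misprint.
The weight $w$ must be nonnegative because $K \geq 0$, and \eqref{4.2} agrees
with the diagonal of the Green's function in \cite[Lemma 3.4]{GH11}. \\
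$(iii)$ For $m \geq 1$, Lemma \ref{l2.1} also applies to
$\varphi(\mu) = \mu^{m+1}$, and \eqref{4.4} gives
$\sum_j \lambda_j^{-m-1} = f_m$. Up to a rotation of the spectral parameter,
these are the formulas of \cite[Lemma 2.6]{BXZ21}, here for general $\rho$ and
complex $\omega$. \\
$(iv)$ The completeness and Riesz basis results of \cite{GH11} are separate
statements. They are neither needed nor reproved here.
\end{remark}

\end{document}
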